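\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{construction*}{Construction}
\numberwithin{equation}{section}

\newcommand{\bt}{\bullet}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sk}[2]{\boldsymbol{(}#1,#2\boldsymbol{)}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of the tensor product construction of the Moufang quadrangles of type $E_6$, $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
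Boelaert and De Medts obtained the quadrangular algebras of type $E_6$, $E_7$ and $E_8$, over any field of characteristic not $2$, from tensor products of two composition algebras. Their proof depends on structurable algebras or, in characteristic $3$, on a computer calculation. We give a short proof that needs neither and treats all characteristics other than $2$ at once. The one cubic identity in the theorem is checked at a single element, whose orbit is then shown to be dense.
\end{abstract}

\noindent
{\tt MSC-2020}: primary: 17A75, 20G41; secondary: 15A66, 17C27, 51E12.

\noindent
{\tt keywords}: Moufang quadrangles, quadrangular algebras, composition algebras, Jordan algebras, Clifford algebras

\section{Introduction}

The Moufang quadrangles of type $E_6$, $E_7$ and $E_8$ are the buildings of certain exceptional algebraic groups of relative rank two. Tits and Weiss \cite[Chapter 13]{TW} constructed their parameter systems in coordinates, and Weiss \cite{W} later axiomatized these systems as \emph{quadrangular algebras}. In characteristic not $2$, Boelaert and De Medts \cite{BD} found the following description without coordinates. It builds on work of Allison \cite{A} and of Allison, Benkart and Gao \cite[Example 6.82]{ABG}.

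\begin{construction*}
Let $C_1$ be an octonion division algebra over $k$ and $C_2$ a composition division algebra of dimension $2$, $4$ or $8$. Suppose that there are skew elements $\ii_n\in C_n$ with $\ii_1^2=\ii_2^2=a\in k^*$, but that $C_1$ and $C_2$ have no isomorphic quaternion subalgebras. The skew elements of $C_1\otimes_kC_2$ carry the Albert form $q_A$. Let $V$ be the orthogonal complement of $\ii_1\otimes1$ and $1\otimes\ii_2$ for this form, choose $u\in V\setminus\{0\}$, and put $Q=q_A(u)^{-1}q_A|_V$. Let $X_0$ be the span of the tensors $x_1\otimes x_2+a^{-1}\ii_1x_1\otimes\ii_2x_2$. With the skew element $r$ of Definition~\ref{def:J}, set
\[
x\cdot v=v(r(u(rx))),\qquad h(x,y)=(u(rx))\overline{y}-y((\overline{x}r)u)
\]
for $x,y\in X_0$ and $v\in V$.
\end{construction*}

The main theorem of \cite{BD}, which is Theorem~\ref{th:main} below, says that $(k,V,Q,u,X_0,\cdot,h)$ is a quadrangular algebra of type $E_6$, $E_7$ or $E_8$, and that it comes from a module for a Jordan algebra. Our purpose is to give a simpler proof of this theorem.

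There are two difficult axioms. The first, (D1), is cubic in $x$, so it is not enough to test it on a spanning set. In \cite{BD} it is deduced in characteristic not $2$ or $3$ from the fact that $C_1\otimes_kC_2$ is a $J$-ternary algebra; a proof of that fact, by way of structurable algebras, is given by Cunha and Elduque \cite{CE}. The deduction divides by $3$, and to cover characteristic $3$ the identity is verified in \cite{BD} by computer. The second axiom, (D2), is an anisotropy condition. Its proof in \cite{BD} is modelled on \cite[13.47]{TW} and uses the irreducibility of $X_0$ as a Clifford module. There is also a route to quadrangular algebras through graded Lie algebras, due to De Medts and Meulewaeter \cite{DM}, which includes characteristic $2$ but needs much more theory.

Our proof has three parts.
\begin{compactenum}[(i)]
\item One adjunction formula, \eqref{eq:adj}, gives all the identities that involve $h$ linearly.
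\item The elements satisfying the cubic identity are permuted by the action of the anisotropic vectors of $V$. We check the identity at one idempotent, where the calculation is associative, and show that its orbit is dense.
\item A counterexample to (D2), read as a linear map $C_1\to C_2$, would be a similarity of the norm forms.
\end{compactenum}
We use only textbook facts on composition algebras and the simplicity of the Clifford algebra of a $6$-dimensional form.

The idea behind (ii) is Igusa's theorem \cite{I} that $\mathrm{Spin}_{12}$ has an open orbit on its projective half-spin representation; see \cite{GQ} for another application to $12$-dimensional forms. The argument in (iii) is an expansion in Clifford monomials of the kind used to characterize pure spinors \cite{Ch}. In both cases we prove directly what we need. The construction itself and the statement of the theorem are those of \cite{BD}, and Proposition~\ref{pr:forms} is attributed there to Garibaldi.

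\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the definitions. In Section~\ref{sec:forms} we identify the quadratic forms that occur. Parts (i), (ii) and (iii) occupy Sections~\ref{sec:module}, \ref{sec:cubic} and~\ref{sec:anis}, and Section~\ref{sec:main} assembles them.

\section{Preliminaries}\label{sec:prelim}

All fields have characteristic different from $2$. The bilinear form of a quadratic form $q$ is $q(x+y)-q(x)-q(y)$.

\subsection{Composition algebras}

Let $C$ be a composition algebra over $k$ with norm $q$, bilinear form $f$ and involution $x\mapsto\overline x$. The following facts can be found in \cite[Chapter 1]{SV}.
\begin{compactitem}
\item[(C1)] We have $x(\overline xy)=q(x)y$, $x\overline y+y\overline x=f(x,y)$ and $f(xy,z)=f(y,\overline xz)=f(x,z\overline y)$. Any two elements generate an associative subalgebra.
\item[(C2)] If $\ii\in C$ is skew and $\ii^2=a\in k^*$, then $C$ arises from $k[\ii]$ by Cayley--Dickson doubling. So $C$ has an orthogonal basis $(p_g)$, indexed by a group $(\mathbb Z/2)^m$, which contains $1=p_0$ and $\ii$ and satisfies $p_gp_{g'}\in k^*p_{g+g'}$. With $N=\langle1,-a\rangle$, the restriction of $q$ to $\{1,\ii\}^\perp$ is $0$, $N\otimes\langle\beta\rangle$ or $N\otimes\langle\beta,\gamma,\beta\gamma\rangle$. All $a,\beta,\gamma\in k^*$ occur, and $C$ embeds in an octonion algebra.
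\item[(C3)] Either $q$ is anisotropic and $C$ is a division algebra, or $q$ is hyperbolic. Composition algebras with similar norms are isomorphic.
\end{compactitem}

\subsection{Tensor products of composition algebras}

\begin{notation}\label{not}
Let $C_1$ be an octonion algebra and $C_2$ a composition algebra of dimension $2$, $4$ or $8$. For $n=1,2$, write $q_n$, $f_n$ and $S_n$ for the norm, its bilinear form and the space of skew elements of $C_n$. We assume given $\ii_n\in S_n$ with $\ii_1^2=\ii_2^2=a\in k^*$, and put $V_n=\{1,\ii_n\}^\perp$.

We regard $C_1$ and $C_2$ as subalgebras of $X=C_1\otimes_kC_2$, and give $X$ the tensor product involution and the symmetric bilinear form $B=f_1\otimes f_2$. The skew elements of $X$ form the space $S=S_1\oplus S_2$, and we put $V=V_1\oplus V_2$. For $s=s_1+s_2\in S$ and $x,y\in X$, let
\[
s^\natural=s_1-s_2,\quad q_A(s)=q_1(s_1)-q_2(s_2),\quad L_sx=sx,\quad \sk xy=x\overline y-y\overline x\in S .
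\]
The form $q_A$ is the \emph{Albert form}, and $f_A$ denotes its bilinear form. The map $\natural$ is an isometry of $q_A$ that preserves $V$.
\end{notation}

We impose the following hypothesis only where we say so.
\begin{compactitem}
\item[(H)] $C_1$ and $C_2$ are division algebras without isomorphic quaternion subalgebras.
\end{compactitem}
Together with the existence of $\ii_1$ and $\ii_2$, this is the condition called \emph{linkage number one} in \cite{BD}.

\begin{lemma}\label{le:basic}
For all $s,t\in S$ and $x,y\in X$, we have
\begin{compactenum}[\rm (i)]
\item $L_sL_{s^\natural}=-q_A(s)$ and $L_{s^\natural}L_t+L_{t^\natural}L_s=-f_A(s,t)$;
\item $B(sx,y)=-B(x,sy)$;
\item $f_A(s,\sk xy)=B(x,s^\natural y)$.
\end{compactenum}
\end{lemma}

\begin{proof}
The operators $L_{s_1}$ and $L_{s_2}$ commute. By (C1), they are skew-adjoint and $L_{s_n}^2=-q_n(s_n)$. This gives (i) and (ii).

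For (iii), we may take $x=x_1\otimes x_2$ and $y=y_1\otimes y_2$. Write $x_n\overline{y_n}=\half f_n(x_n,y_n)+w_n$ with $w_n\in S_n$. As $\sk xy$ is twice the skew part of $x\overline y$, it equals $f_2(x_2,y_2)w_1+f_1(x_1,y_1)w_2$. Now use $f_n(s_n,w_n)=f_n(s_n,x_n\overline{y_n})=f_n(x_n,s_ny_n)$.
\end{proof}

\subsection{Quadrangular algebras}

In characteristic not $2$, the axioms of \cite{W} take the following form; see \cite[Section 2.3]{BD}.

\begin{definition}\label{def:QA}
Let $(V,Q)$ be an anisotropic quadratic space over $k$ with bilinear form $F$ and base point $u$, so that $Q(u)=1$. Put $v^\sigma=F(u,v)u-v$. Let $Y\neq0$ be a $k$-vector space with maps $\cdot\colon Y\times V\to Y$ and $h\colon Y\times Y\to V$, and put $\theta(x,v)=\half h(x,x\cdot v)$ and $\pi(x)=\theta(x,u)$. Then $(k,V,Q,u,Y,\cdot,h)$ is a \emph{quadrangular algebra} if, for all $x,y\in Y$ and $v\in V$,
\begin{compactitem}
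\item[(A1)] the map $\cdot$ is bilinear;
\item[(A2)] $x\cdot u=x$;
\item[(A3)] $(x\cdot v)\cdot v^\sigma=Q(v)x$;
\item[(B1)] the map $h$ is bilinear;
\item[(B2)] $h(x,y\cdot v)=h(y,x\cdot v)+F(h(x,y),u)v$;
\item[(B3)] $F(h(x\cdot v,y),u)=F(h(x,y),v)$;
\item[(D1)] $x\cdot\theta(x,v)=(x\cdot\pi(x))\cdot v$;
\item[(D2)] $\pi(x)\neq0$ if $x\neq0$.
\end{compactitem}
\end{definition}

\begin{definition}\label{def:type}
Suppose that $Q\cong N\otimes\langle1,\alpha_2,\dots,\alpha_\ell\rangle$ is anisotropic, where $N$ is the norm of a quadratic field extension $E/k$. Then $Q$ is of \emph{type $E_6$} if $\ell=3$, of \emph{type $E_7$} if $\ell=4$ and $\alpha_2\alpha_3\alpha_4\notin N(E)$, and of \emph{type $E_8$} if $\ell=6$ and $-\alpha_2\cdots\alpha_6\in N(E)$. A quadrangular algebra has one of these types if its quadratic form does.
\end{definition}

By the classification in \cite{W}, a quadrangular algebra of one of these types is determined by its pointed quadratic space. It is therefore the one that parametrizes the corresponding Moufang quadrangle in \cite{TW}. This identification plays no role in the proofs below.

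\section{Quadrangular algebras of type $E_6$, $E_7$ and $E_8$}

\subsection{The quadratic forms}\label{sec:forms}

\begin{proposition}\label{pr:forms}
Assume {\rm (H)}. Then $q_A|_V$ is anisotropic, and for each $u\in V\setminus\{0\}$ the form $Q=q_A(u)^{-1}q_A|_V$ is of type $E_6$, $E_7$ or $E_8$, according as $\dim C_2$ is $2$, $4$ or $8$. Every pointed quadratic space of one of these types is isomorphic to such a triple $(V,Q,u)$.
\end{proposition}

\begin{proof}
If $v_1+v_2\in V$ were non-zero and isotropic, then $v_1^2=v_2^2\neq0$. The anticommuting pairs $\ii_1,v_1$ and $\ii_2,v_2$ would then generate isomorphic quaternion algebras. So $q_A|_V$ is anisotropic.

Let $E=k(\sqrt a)$, with norm $N$. By (C2), $q_A|_V\cong N\otimes\varphi$, where $\varphi$ is
\begin{equation}\label{eq:phi}
\langle\beta,\gamma,\beta\gamma\rangle,\quad
\langle\beta,\gamma,\beta\gamma,-\delta\rangle\quad\text{or}\quad
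\langle\beta,\gamma,\beta\gamma,-\delta,-\eta,-\delta\eta\rangle .
\end{equation}
In the second case $\det\varphi=-\delta$, and $-\delta\notin N(E)$ is equivalent to the anisotropy of $q_2=N\otimes\langle1,\delta\rangle$. In the third case $\det\varphi=-1$. View $q_A(u)^{-1}\varphi$ as a hermitian form over $E$. It represents $1$, so it has a diagonalization $\langle1,\alpha_2,\dots,\alpha_\ell\rangle$, and for even $\ell$ we have $\alpha_2\cdots\alpha_\ell\equiv\det\varphi$ modulo $N(E^*)$. Hence $Q$ has the stated type.

Conversely, let $q=N\otimes\langle1,\alpha_2,\dots,\alpha_\ell\rangle$ be as in Definition~\ref{def:type}, with $E=k(\sqrt a)$. Use (C2) to choose $C_1$ and $C_2$ with $\beta=\alpha_2$, $\gamma=\alpha_3$ and, where applicable, $\delta=-\alpha_2\alpha_3\alpha_4$ and $\eta=-\alpha_2\alpha_3\alpha_5$. For type $E_8$ we have $-\delta\eta\equiv\alpha_2\alpha_3\alpha_6$ modulo $N(E^*)$. So in all cases $q_A|_V\cong\alpha_2\alpha_3q$ by \eqref{eq:phi}, and this form is anisotropic.

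A hyperbolic form of dimension $8$ has no anisotropic subform of dimension $6$, so an octonion factor $C_n$ is a division algebra by (C3). For type $E_6$ we have $C_2=E$, and for type $E_7$ the algebra $C_2$ is division because $-\delta\notin N(E)$. Isomorphic quaternion subalgebras would give a totally isotropic subspace of $S$ of dimension $3$, which would meet $V$ non-trivially since $V$ has codimension $2$. Thus (H) holds. Finally, let $u$ correspond to the base point of $q$.
\end{proof}

\subsection{The Jordan module}\label{sec:module}

In this subsection and the next we do not assume (H). We fix $u\in V$ with $c:=q_A(u)\neq0$, put $Q=c^{-1}q_A|_V$, and write $F$ for the bilinear form of $Q$.

\begin{definition}\label{def:J}
Put
\[
e_0=\ii_1+\ii_2,\qquad e_1=\frac{c}{4a}(\ii_1-\ii_2),\qquad e=e_0+e_1,\qquad r=c^{-1}e^\natural .
\]
Let $J$ be the space $S=ke_0\oplus V\oplus ke_1$ with the commutative product
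\[
e_i\circ e_j=\delta_{ij}e_i,\qquad e_i\circ v=\half v,\qquad v\circ w=\half F(v,w)e\qquad(v,w\in V).
\]
This is the Jordan algebra known as the \emph{reduced spin factor} of $Q$. Its unit is $e$, and we write $U_st=2s\circ(s\circ t)-(s\circ s)\circ t$. For $s\in J$ and $x\in X$, define
\[
\hat s=L_sL_r,\qquad s\bt x=\hat sx=s(rx),\qquad X_i=\{x\in X\mid e_i\bt x=x\}.
\]
\end{definition}

For $s=\la_0e_0+v+\la_1e_1$, put $s'=(\la_0+\la_1)e-s$. We have $q_A(s)=c(Q(v)-\la_0\la_1)$, and hence $q_A(e)=-c$ and $f_A(e,s)=-c(\la_0+\la_1)$. Lemma~\ref{le:basic}(i) therefore gives $L_eL_r=1$ and
\begin{equation}\label{eq:rsr}
L_rL_sL_r=c^{-1}\bigl(-f_A(e,s)-L_{s^\natural}L_e\bigr)L_r=c^{-1}L_{(s')^\natural}.
\end{equation}
We also need the operator $Z=a^{-1}L_{\ii_1}L_{\ii_2}$, which satisfies $Z^2=1$.

\begin{lemma}\label{le:module}
The space $X$ is a special $J$-module, that is, $\hat e=1$ and $\widehat{s\circ t}=\half(\hat s\hat t+\hat t\hat s)$ for all $s,t\in J$. In particular, $\widehat{U_st}=\hat s\hat t\hat s$. Moreover, $\hat e_0=\half(1+Z)$, and for $v,w\in V$ the operator $\hat v$ interchanges $X_0$ and $X_1$ and satisfies
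\begin{equation}\label{eq:vw}
\hat v\hat w=-c^{-1}L_vL_{w^\natural},\qquad \hat v^2=Q(v).
\end{equation}
\end{lemma}

\begin{proof}
We have seen that $\hat e=1$. Since $r=c^{-1}e_0^\natural+\frac1{4a}e_0$ and $q_A(e_0)=0$, we get $\hat e_0=\frac1{4a}L_{e_0}^2=\half(1+Z)$. So $\hat e_0$ and $\hat e_1$ are the projections on the eigenspaces of $Z$ for $1$ and $-1$, and these eigenspaces are $X_0$ and $X_1$.

For $v_n\in V_n$, the operator $L_{v_n}$ anticommutes with $L_{\ii_n}$ and commutes with $L_{\ii_{3-n}}$. So $L_v$ anticommutes with $Z$, while $L_r$ commutes with $Z$. Hence $\hat v$ interchanges $X_0$ and $X_1$, and $\hat e_i\hat v+\hat v\hat e_i=\hat v$. Finally, \eqref{eq:vw} follows from \eqref{eq:rsr}, because $w'=-w$. Linearizing $\hat v^2=Q(v)$ gives the last entry of the multiplication table of $J$.
\end{proof}

In particular, $X_0$ is the space described in the introduction, and $\dim X_0=\half\dim X$ because $\hat u^2=1$.

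Define bilinear forms on $X$ and on $J$ by
\[
\omega(x,y)=B(rx,y),\qquad T(s,t)=-c^{-1}f_A(s',t).
\]
By Lemma~\ref{le:basic}(ii), $\omega$ is alternating and every $\hat s$ is self-adjoint for $\omega$. The form $T$ is symmetric and non-degenerate: the spaces $ke_0$, $V$ and $ke_1$ are mutually orthogonal, $T(e_i,e_i)=1$, and $T|_V=F$. Moreover, $T(s_1\circ s_2,s_3)$ is symmetric in its three arguments. Indeed, for arguments in $\{e_0,e_1\}\cup V$ it is $1$ at $(e_i,e_i,e_i)$, it is $\half F(v,w)$ at each permutation of $(e_i,v,w)$, and it is $0$ otherwise. So the multiplications of $J$, and with them the operators $U_s$, are self-adjoint for $T$.

\begin{lemma}\label{le:skew}
For all $s\in J$ and $x,y\in X$, we have $\sk{X_0}{X_1}\subseteq V$ and
\begin{gather}
T(s,\sk xy)=\omega(x,\hat sy),\label{eq:adj}\\
U_s\sk xy=\sk{s\bt x}{s\bt y},\qquad s\circ\sk xy=\half\bigl(\sk{s\bt x}y+\sk x{s\bt y}\bigr).\label{eq:skew}
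\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:basic} and \eqref{eq:rsr}, both sides of \eqref{eq:adj} equal $-c^{-1}B(x,(s')^\natural y)$. For every $t\in J$, it follows that
\begin{align*}
T(t,U_s\sk xy)&=\omega(x,\hat s\hat t\hat sy)=T(t,\sk{\hat sx}{\hat sy}),\\
2T(t,s\circ\sk xy)&=\omega(x,(\hat s\hat t+\hat t\hat s)y)=T(t,\sk{\hat sx}y+\sk x{\hat sy}),
\end{align*}
which proves \eqref{eq:skew}. If $x\in X_0$ and $y\in X_1$, then $\hat e_1x=\hat e_0y=0$, so $T(e_i,\sk xy)=0$ for $i=0,1$. Hence $\sk xy\in V$.
\end{proof}

\subsection{The cubic identity}\label{sec:cubic}

For $x\in X_0\cup X_1$ and $v\in V$, put $\mu_x(v)=\sk{v\bt x}x\in V$. Call $x$ \emph{good} if there is an element $z\in X$ such that
\[
\mu_x(v)\bt x=v\bt z\quad\text{for all }v\in V.
\]
Taking $v=u$ determines $z$, so $x$ is good if and only if
\begin{equation}\label{eq:cubic}
\sk{v\bt x}x\bt x=v\bt\bigl(u\bt(\sk{u\bt x}x\bt x)\bigr)\quad\text{for all }v\in V.
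\end{equation}

\begin{lemma}\label{le:orbit}
If $x$ is good, and $w\in V$ satisfies $Q(w)\neq0$, then $\hat wx$ is good.
\end{lemma}

\begin{proof}
For $v\in V$, let $v_*=Q(w)^{-1}U_wv\in V$, so that $\hat v\hat w=\hat w\hat v_*$. By \eqref{eq:skew}, $\mu_{\hat wx}(v)=\sk{\hat w\hat v_*x}{\hat wx}=U_w\mu_x(v_*)$. Therefore
\[
\mu_{\hat wx}(v)\bt\hat wx=Q(w)\,\hat w(\mu_x(v_*)\bt x)=Q(w)\,\hat w\hat v_*z=v\bt(Q(w)\hat wz).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:eps}
The element $\eps=e_0\bt1=\half(1+a^{-1}\ii_1\ii_2)\in X_0$ is good.
\end{lemma}

\begin{proof}
We have $\overline\eps=\eps$, $\ii_n\eps=\half e_0$ and $\ii_ne_0=2a\eps$, and hence $e_0\eps=e_0$, $r\eps=\frac1{4a}e_0$ and $re_0=\eps$. Let $v=v_1+v_2\in V$. By (C1), the elements $\ii_1,v_1,\ii_2,v_2$ generate an associative subalgebra of $X$, and we compute there. As $v\bt\eps=\frac1{4a}ve_0$, we find
\begin{align*}
\mu_\eps(v)&=\tfrac1{4a}(ve_0-e_0v)=\tfrac1{2a}(v_1\ii_1+v_2\ii_2),\\
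\mu_\eps(v)\bt\eps&=\tfrac1{8a^2}(v_1\ii_1+v_2\ii_2)e_0=\tfrac1{4a}v\eps=v\bt\tfrac1{4a}e_0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{le:span}
If $\dim C_2=8$, then the elements $\hat w\hat v\eps$ with $v,w\in V$ span $X_0$.
\end{lemma}

\begin{proof}
Since $\hat w\hat v$ commutes with $\hat e_0$, \eqref{eq:vw} gives $\hat w\hat v\eps=-c^{-1}\hat e_0(wv^\natural)$. So these elements span $\hat e_0M$, where $M$ is the span of all products of two elements of $V$.

The space $V_n$ is spanned by six of the eight basis vectors $p_g$ in (C2). Every element of $(\mathbb Z/2)^3$ is a sum of two of the six indices, because $6+6>8$. Hence $M$ contains $C_1$ and $C_2$, as well as $V_1\otimes V_2$. It follows that $X=M+\ii_1C_2+\ii_2C_1$. But $\hat e_0L_{\ii_1}=\hat e_0L_{\ii_2}$, so $\hat e_0(\ii_1C_2)=\hat e_0C_2$ and $\hat e_0(\ii_2C_1)=\hat e_0C_1$. Thus $\hat e_0M=\hat e_0X=X_0$.
\end{proof}

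\begin{proposition}\label{pr:cubic}
Every element of $X_0\cup X_1$ is good.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:orbit} with $w=u$, it suffices to prove \eqref{eq:cubic} on $X_0$. Extending $k$, or enlarging $C_2$ to an octonion algebra, enlarges $V$ and $X_0$ without changing $u$, $r$ or the formula \eqref{eq:cubic}. So we may assume that $k$ is infinite and that $\dim C_2=8$.

Fix $v\in V$, and let $\Phi(x)$ be the difference of the two sides of \eqref{eq:cubic}. This is a polynomial map on $X_0$. Choose an orthogonal basis $d_1,\dots,d_{12}$ of $V$, and define a polynomial map $\Psi\colon V^{12}\to X_0$ by
\[
\Psi(w_1,\dots,w_{12})=(1+\hat w_1\hat d_1)\cdots(1+\hat w_{12}\hat d_{12})\,\eps .
\]
We have $1+\hat w_j\hat d_j=(Q(d_j)^{-1}\hat d_j+\hat w_j)\hat d_j$. By Lemmas~\ref{le:orbit} and~\ref{le:eps}, the value of $\Psi$ is good whenever $Q(Q(d_j)^{-1}d_j+w_j)\neq0$ for all $j$. This condition is Zariski open and holds at the origin, so the polynomial map $\Phi\circ\Psi$ is zero.

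The constant term of $\Psi$ is $\eps$, and its linear part $\Lambda(w_1,\dots,w_{12})=\sum_j\hat w_j\hat d_j\eps$ is surjective by Lemma~\ref{le:span}. Suppose that $\Phi\neq0$, and let $\Phi_m$, of degree $m$, be the lowest non-zero homogeneous component of $y\mapsto\Phi(\eps+y)$. Then the component of degree $m$ of $\Phi\circ\Psi$ is $\Phi_m\circ\Lambda\neq0$, a contradiction.
\end{proof}

\subsection{Anisotropy}\label{sec:anis}

\begin{proposition}\label{pr:anis}
Assume {\rm (H)}. Then $\sk{u\bt x}x\neq0$ for all $x\in X_0\setminus\{0\}$.
\end{proposition}

\begin{proof}
Suppose that $x\in X_0\setminus\{0\}$ and $\mu_x(u)=0$. By \eqref{eq:cubic}, $\mu_x(v)\bt x=0$ for all $v\in V$. Non-zero vectors of $V$ act invertibly, because $Q$ is anisotropic, so $\mu_x(v)=0$. By \eqref{eq:adj}, $\omega(x,\hat v\hat wx)=0$ for all $v,w\in V$. Now $Zx=x$ gives $\ii_1x=\ii_2x$, and so $rx=\frac1{2a}\ii_1x$. Using \eqref{eq:vw}, we obtain
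\begin{equation}\label{eq:vanish}
B(x,L_{\ii_1}L_vL_wx)=0\quad\text{for all }v,w\in V_1 .
\end{equation}

Let $\End(C_1)$ act on $X$ through the first factor, and let $\Gamma_1,\dots,\Gamma_6\in\End(C_1)$ be the left multiplications by an orthogonal basis of $V_1$. They satisfy the relations of the Clifford algebra of $-q_1|_{V_1}$, which is central simple of dimension $64$ \cite[Chapter V]{L}. So the $64$ monomials $\Gamma_{j_1}\cdots\Gamma_{j_m}$ with $j_1<\dots<j_m$ form a basis of $\End(C_1)$. Both $L_{\ii_1}$ and $\Gamma_1\cdots\Gamma_6$ anticommute with every $\Gamma_j$, so they are proportional.

Let $A$ be a monomial of degree $m>0$. It anticommutes with some $\Gamma_j$, so $\Tr(A)=0$. We also have $B(x,Ax)=0$:
\begin{compactitem}
\item if $m$ is odd, then $A$ anticommutes with $Z$, which is self-adjoint for $B$ and fixes $x$;
\item if $m$ is $2$ or $6$, then $A$ is skew-adjoint for $B$;
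\item if $m=4$, then $A$ is a multiple of some $L_{\ii_1}\Gamma_i\Gamma_j$, and \eqref{eq:vanish} applies.
\end{compactitem}
Hence $B(x,Ax)=\la\Tr(A)$ for all $A\in\End(C_1)$, where $\la=\frac18B(x,x)$.

Write $x=\sum_jx_j\otimes y_j$, and consider the non-zero linear map $\xi\colon C_1\to C_2$ given by $\xi(t)=\sum_jf_1(x_j,t)y_j$. For $t\in C_1$, the operator $A=f_1(t,\,\cdot\,)t$ has $\Tr(A)=2q_1(t)$ and $B(x,Ax)=2q_2(\xi(t))$. Therefore
\[
q_2(\xi(t))=\la q_1(t)\quad\text{for all }t\in C_1 .
\]
As $q_2$ is anisotropic, $\la\neq0$. As $q_1$ is anisotropic, $\xi$ is then injective. So $\dim C_2=8$ and $\xi$ is a similarity. By (C3), $C_1\cong C_2$, which contradicts (H).
\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{theorem}[Boelaert--De Medts]\label{th:main}
Let $k$ be a field of characteristic not $2$. Let $C_1$, $C_2$, $X$ and $V$ be as in Notation~\ref{not}, and assume {\rm (H)}. Let $u\in V\setminus\{0\}$ and $Q=q_A(u)^{-1}q_A|_V$, and let $J$, $\bt$ and $X_0$ be as in Definition~\ref{def:J}.
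\begin{compactenum}[\rm (i)]
\item The space $X$ is a special $J$-module, and both identities \eqref{eq:skew} hold.
\item Every $x\in X_0$ satisfies \eqref{eq:cubic}, and $\sk{u\bt x}x\neq0$ if $x\neq0$.
\item With $x\cdot v=v\bt(u\bt x)$ and $h(x,y)=\sk{u\bt x}y$, the tuple $(k,V,Q,u,X_0,\cdot,h)$ is a quadrangular algebra of type $E_6$, $E_7$ or $E_8$, according as $\dim C_2$ is $2$, $4$ or $8$.
\end{compactenum}
Every pointed quadratic space of type $E_6$, $E_7$ or $E_8$ over $k$ occurs as $(V,Q,u)$.
\end{theorem}

\begin{proof}
The assertions about $Q$ are Proposition~\ref{pr:forms}. Part (i) is contained in Lemmas~\ref{le:module} and~\ref{le:skew}, and part (ii) in Propositions~\ref{pr:cubic} and~\ref{pr:anis}. The same two lemmas show that $\cdot$ and $h$ take their values in $X_0$ and $V$. These maps are bilinear, so (A1) and (B1) hold.

Let $x,y\in X_0$ and $v,w\in V$. Recall that $\hat u^2=1$ and $\hat v\hat w+\hat w\hat v=F(v,w)$, and that $F(h(x,y),w)=\omega(\hat ux,\hat wy)$ by \eqref{eq:adj}.
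\begin{compactitem}
\item[(A2)] We have $x\cdot u=\hat u^2x=x$.
\item[(A3)] Since $\widehat{v^\sigma}=\hat u\hat v\hat u$, we have $(x\cdot v)\cdot v^\sigma=\hat u\hat v\hat u\,\hat u\,\hat v\hat ux=Q(v)x$.
\item[(B2)] The form $F$ is non-degenerate, and for every $w$,
\begin{align*}
F\bigl(h(x,y\cdot v)-h(y,x\cdot v),w\bigr)&=\omega(\hat ux,\hat w\hat v\hat uy)-\omega(\hat uy,\hat w\hat v\hat ux)\\
&=\omega\bigl(\hat ux,(\hat w\hat v+\hat v\hat w)\hat uy\bigr)\\
&=F(h(x,y),u)\,F(v,w).
\end{align*}
\item[(B3)] We have $F(h(x\cdot v,y),u)=\omega(\hat u\hat v\hat ux,\hat uy)=\omega(\hat ux,\hat vy)=F(h(x,y),v)$.
\item[(D1)] We have $\theta(x,v)=-\half\mu_{\hat ux}(v)$. As $\hat ux$ is good, there is an element $z$, independent of $v$, with $x\cdot\theta(x,v)=\hat vz$. Taking $v=u$ gives $x\cdot\pi(x)=\hat uz$, and so $(x\cdot\pi(x))\cdot v=\hat vz$ as well.
\item[(D2)] This follows from (ii), because $\pi(x)=\half\sk{u\bt x}x$.\qedhere
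\end{compactitem}
\end{proof}

\begin{remark}
In \cite{BD}, the pair $(e_0,e_1)$ may be replaced by $(\la e_0,\la^{-1}e_1)$ with $\la\in k^*$. This amounts to replacing $(\ii_1,\ii_2)$ by $(\la\ii_1,\la\ii_2)$, and replacing $\ii_2$ by $-\ii_2$ interchanges the lines $ke_0$ and $ke_1$. So Theorem~\ref{th:main} covers all these choices.
\end{remark}

\begin{remark}
Hypothesis (H) was used only in Propositions~\ref{pr:forms} and~\ref{pr:anis}. Thus the identities (A1)--(D1) hold for all $C_1$ and $C_2$ as in Notation~\ref{not}, split or not, as soon as $q_A(u)\neq0$. Quadrangular algebras without the anisotropy conditions are studied by M\"uhlherr and Weiss \cite{MW}.
\end{remark}

\end{document}
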